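# Optimality of Sine Transform Preconditioning for Variable-coefficient Fractional Diffusion Equations and Multi-level Toeplitz Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two theorems on the range of optimality of the sine transform ($\tau$) preconditioner. The first concerns the nonsymmetric Toeplitz-like systems arising from multi-dimensional two-sided fractional diffusion equations with variable coefficients. For the shifted Grünwald scheme and merely continuous coefficients, we show that after a diagonal scaling the preconditioned matrix has a bounded condition number and GMRES converges linearly. Both bounds are uniform in the mesh sizes and the time step, and they include the steady state. The second theorem characterizes the multi-level Toeplitz matrices that have a spectrally equivalent $\tau$ preconditioner: the generating function must satisfy an explicit Muckenhoupt condition in each variable. For zeros of fractional order at the origin, this holds exactly when all orders are less than $3$.

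## 1. Introduction

This paper is concerned with preconditioning for the two-sided space fractional diffusion equation

$$
s(\mathbf x)u-\sum_{i=1}^m\Big(d_i^+(\mathbf x)\,{}_0D_{x_i}^{\alpha_i}u+d_i^-(\mathbf x)\,{}_{x_i}D_1^{\alpha_i}u\Big)=y(\mathbf x),\qquad \mathbf x\in\Omega=(0,1)^m, \tag{1.1}
$$

with $u=0$ on $\partial\Omega$. Here $\alpha_i\in(1,2)$, and the Riemann–Liouville derivatives are

$$
{}_0D_x^\alpha u=\frac1{\Gamma(2-\alpha)}\frac{d^2}{dx^2}\int_0^x\frac{u(\xi)\,d\xi}{(x-\xi)^{\alpha-1}},\qquad
{}_xD_1^\alpha u=\frac1{\Gamma(2-\alpha)}\frac{d^2}{dx^2}\int_x^1\frac{u(\xi)\,d\xi}{(\xi-x)^{\alpha-1}}.
$$

We assume that, for some $\kappa\ge1$ and $\sigma\ge0$,

$$
d_i^\pm\ge0,\qquad 1\le d_i^++d_i^-\le\kappa,\qquad \sigma\le s\le\kappa(1+\sigma). \tag{1.2}
$$

The $d_i^\pm$ are continuous on $\overline\Omega$ with a modulus of continuity $\omega$. No regularity of $s$ is required. The case $\sigma=0$ is the steady state, and an implicit time step corresponds to $\sigma\sim1/\Delta t$.

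Finite differences [2] turn (1.1) into a dense, ill-conditioned, nonsymmetric system. Its matrix is a sum of diagonal-times-Toeplitz terms, so it can be multiplied by a vector in $\mathcal O(N\log N)$ operations, where $N$ is the number of unknowns. One therefore wants a preconditioner of the same cost that needs a number of iterations independent of $N$. Circulant, approximate inverse and structure-preserving preconditioners have been studied in [3, 4, 5, 6]. For general coefficients, their analysis describes the clustering or distribution of the spectrum, which does not bound the number of iterations. A splitting preconditioner was analyzed in [7] under additional hypotheses on the coefficients.

Huang, Lin, Ng and Sun [1] treated the Riesz equation with constant coefficients, where $d_i^+=d_i^-$. They proved that the $\tau$-preconditioned spectrum lies in $(1/2,3/2)$, and they proposed nonsymmetric multi-level Toeplitz-like systems as the next problem. Mesh-independent convergence has since been proved for nonsymmetric problems with constant coefficients [8, 9, 10] and for time-dependent Riesz equations with variable coefficients [11, 12]. We know of no such result for the general equation (1.1).

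A second question is which Toeplitz matrices admit an optimal $\tau$ preconditioner at all. Noutsos, Serra-Capizzano and Vassalos [13] gave multi-level examples that admit none. For a zero of fractional order they bounded the largest preconditioned eigenvalue [14], but the smallest one remained in question; see the discussion in [1]. The positive result of [1] covers generating functions comparable to $\sum_i l_i|\theta_i|^{\alpha_i}$ with $\alpha_i\in(1,2)$.

The aim of this paper is to answer both questions.

* **Variable coefficients (Theorem 4.7).** Let $A$ be the shifted Grünwald matrix of (1.1), and let $P$ be the constant-coefficient $\tau$ preconditioner of [1], shifted by $\sigma$. For an explicit diagonal matrix $W$, the condition number of $WAP^{-1}W^{-1}$ is bounded, and the GMRES residuals satisfy $\|r_k\|\le Cq^k\|r_0\|$. The constants are independent of the mesh and of $\sigma$, and $q<1$ is also independent of $\omega$. The same holds for higher-order schemes when $\sigma$ exceeds a mesh-independent threshold.
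* **General generating functions (Theorem 5.4).** The matrices $T_{\mathbf n}(f)$ have spectrally equivalent $\tau$ preconditioners if and only if $f$ satisfies condition (5.1) uniformly on coordinate lines. If the condition fails, every $\tau$ preconditioner leaves at least a constant times $N/\max_i n_i$ outlying eigenvalues.

The difficulty in the first result is that multiplication by a continuous function is not bounded in the energy norm, so an energy estimate for $A$ is not available. We work instead in a weighted Euclidean norm, in which coefficients can be frozen. Weights given by the distance to the boundary come from regularity theory for PDEs [15, 16]. Treating compact perturbations in Krylov methods follows ideas in [17, 18], and determinant bounds for resolvents go back to Carleman. The second result rests on the theorem of Hunt, Muckenhoupt and Wheeden [19] and on a polynomial inequality of the type proved by Mastroianni and Totik [20]. Muckenhoupt conditions play a similar role in sampling theory [21].

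Section 2 describes the matrices and Section 3 the preconditioner. Section 4 proves the first result and Section 5 the second. Examples are given in Section 6 and concluding remarks in Section 7.

## 2. Multi-level Toeplitz-like matrices

### 2.1. Discretized one-dimensional derivatives

We approximate $-{}_0D_x^\alpha u$ on a grid of size $h$ by $h^{-\alpha}\sum_k\gamma_ku_{j-k}$, and we write $\hat\gamma(\theta)=\sum_k\gamma_ke^{\mathrm ik\theta}$.

**Definition 2.1.** A real stencil $(\gamma_k)_{k\in\mathbb Z}$ is *admissible* of order $\alpha\in(1,2)$ if, for some $c,C>0$,

$$
|\gamma_k|\le C(1+|k|)^{-1-\alpha},\qquad \sum_k\gamma_k=\sum_kk\gamma_k=0,\qquad \operatorname{Re}\hat\gamma(\theta)\ge c|\theta|^\alpha\quad(|\theta|\le\pi).
$$

It is *monotone* if, in addition, $\gamma_k\le0$ for $k\ne0$ and $\gamma_k\le-ck^{-1-\alpha}$ for $k\ge1$.

In Sections 2–4, the *basic constants* are $m$, $\alpha_i$, $\kappa$ and the constants in this definition. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on them, and $a\asymp b$ if $a\lesssim b\lesssim a$. For an admissible stencil and $\delta>0$,

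$$
\sum_{|k|\le\delta}k^2|\gamma_k|\lesssim\delta^{2-\alpha},\qquad \sum_{|k|>\delta}|k\gamma_k|\lesssim\delta^{1-\alpha}. \tag{2.1}
$$

Together with the two vanishing moments, this gives $|\hat\gamma(\theta)|\asymp|\theta|^\alpha$.

Let $g_k$ be the Taylor coefficients of $(1-z)^\alpha$, with $g_k=0$ for $k<0$. The shifted Grünwald stencil is $\gamma_k=-g_{k+1}$. It is admissible and monotone, because $g_k\asymp k^{-1-\alpha}$ for $k\ge2$, $\hat\gamma(\theta)=-e^{-\mathrm i\theta}(1-e^{\mathrm i\theta})^\alpha$, and

$$
\operatorname{Re}\hat\gamma(\theta)=\Big(2\sin\frac\theta2\Big)^\alpha\cos\frac{(2-\alpha)(\pi-\theta)}2,\qquad0\le\theta\le\pi.
$$

Its symmetrization $\gamma_k^0=-g_{k+1}-g_{1-k}$ is the Riesz stencil used in [1].

### 2.2. Multi-dimensional equations

Let $n_i\ge2$, $h_i=1/(n_i+1)$, $\Lambda=\prod_i\{1,\dots,n_i\}$ and $N=|\Lambda|$. An index $\mathbf j$ is identified with the point $(j_1h_1,\dots,j_mh_m)$. Vectors in $\mathbb C^\Lambda$ are extended by zero to $\mathbb Z^m$, and $R$ denotes restriction to $\Lambda$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm or the induced operator norm.

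Choose an admissible stencil $\gamma^{(i)}$ of order $\alpha_i$ in each direction, and define on $\ell^2(\mathbb Z^m)$

$$
(L_i^+u)(\mathbf j)=h_i^{-\alpha_i}\sum_k\gamma_k^{(i)}u(\mathbf j-k\mathbf e_i).
$$

Let $L_i^-$ be the transpose of $L_i^+$, and let $L_i^0$ be the corresponding operator for the Riesz stencil of order $\alpha_i$. All three have admissible stencils. The coefficient matrix of (1.1) is

$$
A=D^0+\sum_{i=1}^m\big(D_i^+RL_i^++D_i^-RL_i^-\big), \tag{2.2}
$$

where $D^0$ and $D_i^\pm$ are the diagonal matrices of grid values of $s$ and $d_i^\pm$.

**Lemma 2.2.** *If the stencils are monotone, there is $c_1\gtrsim1$ such that $\|(A+\mu I)^{-1}\|_\infty\le(\mu+c_1)^{-1}$ for all $\mu\ge0$.*

*Proof.* The off-diagonal entries of $A$ are nonpositive. Since the stencils sum to zero, every row sum of $RL_i^\pm$ on $\Lambda$ is at least $h_i^{-\alpha_i}\sum_{k>n_i}|\gamma_k^{(i)}|\gtrsim1$. By (1.2), $A+\mu I$ is row diagonally dominant with margin $\mu+c_1$. ∎

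## 3. The sine transform based preconditioner

Let $\theta_k=k\pi/(n+1)$, and let $S_n$ be the orthogonal matrix with entries $\sqrt{2/(n+1)}\sin(j\theta_k)$, $1\le j,k\le n$. A *$\tau$ matrix* is a matrix diagonalized by $S_n$, or by $\bigotimes_iS_{n_i}$ in the multi-level case.

Let $G=(\gamma^0_{j-k})_{j,k=1}^n$. Its natural $\tau$ approximation is $\tau(G)=G-H$. The Hankel matrix $H$ has entries $\gamma^0_{j+k}$ for $j+k\le n-1$, entries $\gamma^0_{2n+2-j-k}$ for $j+k\ge n+3$, and zeros elsewhere. Hence

$$
|H_{jk}|\lesssim(j+k)^{-1-\alpha}+(2n+2-j-k)^{-1-\alpha}. \tag{3.1}
$$

**Lemma 3.1.** *The eigenvalues of $\tau(G)^{-1}G$ lie in $(1/2,3/2)$. The $k$th eigenvalue of $\tau(G)$ is $\gtrsim\theta_k^\alpha$.*

*Proof.* The first assertion is the main theorem of [1, Section 4.1]. Since $\gamma_0^0=2\sum_{l\ge1}|\gamma_l^0|$, the $k$th eigenvalue satisfies

$$
\gamma_0^0+2\sum_{l=1}^{n-1}\gamma_l^0\cos l\theta_k\ge2\sum_{l=1}^{n-1}|\gamma_l^0|(1-\cos l\theta_k)\gtrsim\theta_k^2\sum_{1\le l\le\min(n-1,\pi/\theta_k)}l^{1-\alpha}\gtrsim\theta_k^\alpha.\qquad∎
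$$

Let $H_i$ be $h_i^{-\alpha_i}$ times the Hankel matrix of order $\alpha_i$ and size $n_i$, acting in direction $i$. The preconditioner is the $\tau$ matrix

$$
P=\sigma I+\sum_{i=1}^m(RL_i^0-H_i). \tag{3.2}
$$

It is positive definite, and $P^{-1}$ can be applied in $\mathcal O(N\log N)$ operations. The only new ingredient in the algorithm is the diagonal scaling

$$
W=W_\sigma=\Big(\sigma+\sum_{i=1}^m\rho(x_i)^{-\alpha_i}\Big)^{-1/2},\qquad\rho(x)=x(1-x). \tag{3.3}
$$

We set $W=0$ outside $\Lambda$. The preconditioned matrix, acting on $\mathbb C^\Lambda$, is

$$
B=WAP^{-1}W^{-1}.
$$

To solve $Au=y$, one applies GMRES to $Bz=Wy$ and sets $u=P^{-1}W^{-1}z$.

## 4. Spectral analysis for the preconditioned matrices

For $u\in\mathbb C^\Lambda$, define

$$
\mathcal E_\sigma(u)^2=\sigma\|u\|^2+\sum_{i=1}^mh_i^{-\alpha_i}\sum_{k\ne0}|k|^{-1-\alpha_i}\|u-u(\cdot+k\mathbf e_i)\|^2,
$$

$$
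\mathcal N(u)^2=\mathcal E_\sigma(u)^2+\sum_{i=1}^m\|WL_i^0u\|^2.
$$

By Plancherel's identity, $\mathcal E_0^2$ is equivalent to the quadratic form with symbol $\sum_i|\theta_i/h_i|^{\alpha_i}$. Lemma 3.1 therefore gives $u^*Pu\asymp\mathcal E_\sigma(u)^2$. Keeping only the differences in which one index lies outside $\Lambda$, we obtain the Hardy inequality

$$
\|u\|\le\|W^{-1}u\|\lesssim\mathcal E_\sigma(u). \tag{4.1}
$$

We will use Hilbert's inequality, which states that the matrix $\big(1/(p+q)\big)_{p\ge0,\,q\ge1}$ has norm $\pi$.

### 4.1. One-dimensional estimates

In this subsection $L$ is any of $L_i^+,L_i^-,L_i^0$. We argue on one grid line in direction $i$, drop the index $i$, and sum the squared estimates over all lines at the end. The first lemma is the key estimate.

**Lemma 4.1.** *Uniformly in $\sigma\ge0$,*

$$
\|L(Wu)-WLu\|_{\ell^2(\mathbb Z^m)}\lesssim\mathcal E_0(u).
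$$

*Proof.* On the line, $W=\psi(\rho^{\alpha/2})$, where $\psi(t)=t(1+at^2)^{-1/2}$ for a constant $a\ge0$. We have $\psi(t)\le t$, $|\psi'|\le1$ and $|\psi''(t)|\le3/t$. Put $w(y)=h^{-\alpha/2}W(yh)$, and let $\delta(y)$ be the distance from $y$ to $\{0,n+1\}$. Then

$$
|w^{(r)}(y)|\lesssim\delta(y)^{\alpha/2-r},\qquad r=0,1,2,\quad0<y<n+1,
$$

and $w=0$ outside this interval. The $j$th entry of the commutator is $h^{-\alpha/2}$ times

$$
\sum_k\gamma_k(w_{j-k}-w_j)u_{j-k}.
$$

Define

$$
v_j=\delta_j^{-\alpha/2}|u_j|\quad(1\le j\le n),\qquad e_j^2=\sum_{k\ne0}|k|^{-1-\alpha}|u_{j-k}-u_j|^2.
$$

As in (4.1), $v_j\lesssim e_j$. It suffices to bound the $\ell^2$ norm of the above sum by a constant times $\|e\|$.

*Near terms.* These are the terms with $1\le j\le n$ and $|k|\le\delta_j/2$. Write $u_{j-k}=u_j+(u_{j-k}-u_j)$. Taylor's formula, $\sum_kk\gamma_k=0$ and (2.1) give

$$
\Big|\sum_{|k|\le\delta_j/2}\gamma_k(w_{j-k}-w_j)\Big|\lesssim\delta_j^{\alpha/2-1}\delta_j^{1-\alpha}+\delta_j^{\alpha/2-2}\delta_j^{2-\alpha}\lesssim\delta_j^{-\alpha/2}.
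$$

So the part containing $u_j$ is $\lesssim v_j$. By Cauchy–Schwarz, the remaining part is

$$
\lesssim\Big(\delta_j^{\alpha-2}\sum_{|k|\le\delta_j/2}k^2|\gamma_k|\Big)^{1/2}e_j\lesssim e_j.
$$

*Far terms.* In every other nonzero term, $l=j-k$ lies in $[1,n]$, and either $j\notin[1,n]$ or $|j-l|>\delta_j/2$. In both cases $\delta_j+\delta_l\le5|j-l|$. Therefore

$$
|\gamma_{j-l}|\,|w_l-w_j|\,|u_l|\lesssim|j-l|^{-1-\alpha}\,|j-l|^{\alpha/2}\,\delta_l^{\alpha/2}v_l\lesssim\frac{v_l}{\delta_j+\delta_l}.
$$

Each value of $\delta$ occurs at most four times. By Hilbert's inequality, the far terms have $\ell^2$ norm $\lesssim\|v\|$. ∎

**Lemma 4.2.** *We have $\|WH_iW\|\lesssim1$. If $\varphi$ is smooth and compactly supported on $\mathbb R^m$, then*

$$
\|[L,\varphi]u\|+\|[H_i,\varphi]u\|\le C_\varphi\,\mathcal E_0(u),
$$

*where $C_\varphi$ is independent of the mesh.*

*Proof.* The two terms in (3.1) are mirror images, so we treat only the first. Since $W_j\le(jh)^{\alpha/2}$, its contribution to the $(j,k)$ entry of $WH_iW$ is $\lesssim(j+k)^{-1}$. Its contribution to the $(j,k)$ entry of $[H_i,\varphi]$ is at most

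$$
C_\varphi h^{1-\alpha}(j+k)^{-\alpha}\le C_\varphi\frac{(kh)^{1-\alpha}}{j+k}\le C_\varphi\frac{\rho(kh)^{-\alpha/2}}{j+k}.
$$

Hilbert's inequality and (4.1) give both bounds for $H_i$. Next,

$$
([L,\varphi]u)_j=u_j(L\varphi)_j+h^{-\alpha}\sum_k\gamma_k(\varphi_{j-k}-\varphi_j)(u_{j-k}-u_j).
$$

By (2.1), $h^{-\alpha}\sum_k|\gamma_k|\min(k^2h^2,|k|h)\lesssim1$. This and the vanishing moments give $|L\varphi|\le C_\varphi$. The same bound and Cauchy–Schwarz show that the second term is at most $C_\varphi h^{-\alpha/2}e_j$. ∎

### 4.2. Multi-dimensional estimates

For $t\ge0$, put $A_t=(A+tP)/(1+t)$.

**Lemma 4.3.** *For all $\sigma\ge0$,*

$$
\|WL_i^\pm u\|\lesssim\mathcal N(u),\qquad\|WAu\|\lesssim\mathcal N(u),\qquad\|WPu\|\asymp\mathcal N(u). \tag{4.2}
$$

*If the $d_i^\pm$ are constant, then $\mathcal N(u)\lesssim\|WA_tu\|$ for all $t\ge0$.*

*Proof.* The symbols of $L_i^\pm$ and $L_i^0$ have comparable moduli. Applying Lemma 4.1 twice,

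$$
\|WL_i^\pm u\|\lesssim\|L_i^\pm(Wu)\|+\mathcal E_0(u)\lesssim\|L_i^0(Wu)\|+\mathcal E_0(u)\lesssim\mathcal N(u).
$$

By (1.2), (4.1) and Lemma 4.2,

$$
\|WD^0u\|+\sigma\|Wu\|+\|WH_iu\|\lesssim\|W^{-1}u\|\lesssim\mathcal E_\sigma(u). \tag{4.3}
$$

This proves the upper bounds in (4.2).

Now let the $d_i^\pm$ be constant. Admissibility, (1.2) and $u^*Pu\asymp\mathcal E_\sigma(u)^2$ give

$$
\mathcal E_\sigma(u)^2\lesssim\operatorname{Re}u^*A_tu\le\|WA_tu\|\,\|W^{-1}u\|.
$$

Hence $\mathcal E_\sigma(u)\lesssim\|WA_tu\|$ by (4.1). Write $A_t=RL_*+Z$, where

$$
L_*=\frac1{1+t}\sum_i\big(d_i^+L_i^++d_i^-L_i^-+tL_i^0\big).
$$

By (4.3), $\|WZu\|\lesssim\mathcal E_\sigma(u)$. The real part of the symbol of $L_*$ is $\gtrsim\sum_i|\theta_i/h_i|^{\alpha_i}$. So Plancherel's identity and Lemma 4.1 yield

$$
\begin{aligned}
\|WL_i^0u\|&\lesssim\|L_i^0(Wu)\|+\mathcal E_0(u)\lesssim\|L_*(Wu)\|+\mathcal E_0(u)\\
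&\lesssim\|WL_*u\|+\mathcal E_0(u)\lesssim\|WA_tu\|.
\end{aligned}
$$

Letting $t\to\infty$ gives the lower bound for $P$ in (4.2). ∎

**Lemma 4.4.** *There are $M\ge1$, depending only on the basic constants, and $\sigma_0\ge1$, depending also on $\omega$, such that for $\sigma\ge\sigma_0$,*

$$
\|B\|\le M,\qquad\|(B+tI)^{-1}\|\le\frac M{1+t}\quad(t\ge0). \tag{4.4}
$$

*Proof.* By (4.2), it suffices to prove $\mathcal N(u)\lesssim\|WA_tu\|$.

Given $\varepsilon>0$, choose $r>0$ so that each $d_i^\pm$ oscillates by at most $\varepsilon$ on cubes of side $2r$. Let $\varphi_\nu(\mathbf x)=\varphi(\mathbf x/r-\nu)$, $\nu\in\mathbb Z^m$, where $\varphi$ is smooth, supported in $[-1,1]^m$, and such that $\sum_\nu\varphi_\nu^2=1$. Only finitely many of the supports meet $\overline\Omega$. For each of these, let $A_t^\nu$ be $A_t$ with the $d_i^\pm$, but not $s$, frozen at a point of the intersection. Then

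$$
A_t^\nu(\varphi_\nu u)=\varphi_\nu A_tu+\varphi_\nu(A_t^\nu-A_t)u+[A_t^\nu,\varphi_\nu]u.
$$

Multiply by $W$, apply Lemma 4.3 on the left, and sum the squares over $\nu$. Use (4.2) for the middle term on the right, and use Lemma 4.2 and $W\le\sigma^{-1/2}$ for the last. This gives

$$
\sum_\nu\mathcal N(\varphi_\nu u)^2\lesssim\|WA_tu\|^2+\big(\varepsilon^2+C_r\sigma^{-1}\big)\mathcal N(u)^2. \tag{4.5}
$$

Conversely, Lemma 4.2 gives

$$
\|WL_i^0u\|^2=\sum_\nu\|\varphi_\nu WL_i^0u\|^2\le2\sum_\nu\|WL_i^0(\varphi_\nu u)\|^2+C_r\sigma^{-1}\mathcal N(u)^2.
$$

For $\mathbf l=\mathbf j+k\mathbf e_i$, we also have

$$
|u(\mathbf j)-u(\mathbf l)|^2\le2\sum_\nu|(\varphi_\nu u)(\mathbf j)-(\varphi_\nu u)(\mathbf l)|^2+C_r\min(1,k^2h_i^2)\,|u(\mathbf l)|^2.
$$

The last term contributes at most $C_r\|u\|^2\le C_r\sigma^{-1}\mathcal N(u)^2$ to $\mathcal E_0(u)^2$. Thus

$$
\mathcal N(u)^2\le2\sum_\nu\mathcal N(\varphi_\nu u)^2+C_r\sigma^{-1}\mathcal N(u)^2.
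$$

Insert (4.5). Choose $\varepsilon$ small in terms of the basic constants, and then $\sigma_0$ large in terms of $r$. The terms in $\mathcal N(u)^2$ on the right are absorbed. ∎

### 4.3. Convergence of GMRES

The next two lemmas do not depend on the size of the matrices.

**Lemma 4.5.** *For every $M\ge1$ there is a polynomial $p$ with $p(0)=1$ such that $\|p(B)\|\le1/8$ for every matrix $B$ satisfying (4.4).*

*Proof.* Let

$$
\Sigma=\{z:\ |z|\le2M,\ \operatorname{dist}(z,(-\infty,0])\ge1/(2M)\}.
$$

By Neumann series, $\|(B-zI)^{-1}\|\le2M$ outside the interior of $\Sigma$. The compact set $\Sigma\cup\{0\}$ has connected complement. Runge's theorem gives a polynomial with $p(0)=1$ that is arbitrarily small on $\Sigma$. Apply Cauchy's formula on $\partial\Sigma$. ∎

**Lemma 4.6.** *Let $0<\varepsilon<\varrho<\varrho'$. Suppose that $X=E+F$ has spectral radius at most $\varrho$, where $\|E\|\le\varepsilon$, $\operatorname{rank}F\le r$ and $\|X\|\le M$. Then $\|X^k\|\le C\varrho'^k$ for all $k\ge0$, with $C$ depending only on $\varepsilon,\varrho,\varrho',r,M$.*

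*Proof.* For $|z|\le1/\varrho$, the matrix $Y(z)=z(I-zE)^{-1}F$ has rank at most $r$ and norm at most $b=(M+\varepsilon)/(\varrho-\varepsilon)$. Moreover,

$$
I-zX=(I-zE)(I-Y(z)).
$$

The function $g(z)=\det(I-Y(z))$ is therefore analytic and zero-free for $|z|<1/\varrho$, with $g(0)=1$ and $|g|\le(1+b)^r$. Harnack's inequality for the nonnegative harmonic function $\log\big((1+b)^r/|g|\big)$ bounds $|g|$ below on $|z|=1/\varrho'$.

At most $r$ singular values of $I-Y(z)$ exceed $1$, so

$$
\|(I-Y(z))^{-1}\|\le(1+b)^r/|g(z)|.
$$

Hence $(I-zX)^{-1}$ is bounded on $|z|=1/\varrho'$. Cauchy's estimate for its Taylor coefficients completes the proof. ∎

We can now prove the first main result.

**Theorem 4.7.** *Assume (1.2), and let the stencils be admissible. There is $q\in(0,1)$, depending only on the basic constants, and there are $C,\sigma_0$, depending also on $\omega$, with the following property. Suppose that either*

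1. *the stencils are monotone, as in the shifted Grünwald scheme, and $\sigma\ge0$; or*
2. *$\sigma\ge\sigma_0$.*

*Then, for all $n_1,\dots,n_m\ge2$ and all $k\ge0$,*

$$
\|B\|+\|B^{-1}\|\le C,\qquad\min_{\deg p_k\le k,\ p_k(0)=1}\|p_k(B)\|\le Cq^k.
$$

*Proof.* Take $M,\sigma_0$ from Lemma 4.4 and $p$ from Lemma 4.5. Let $d=\deg p$ and $q=2^{-1/d}$. If $\sigma\ge\sigma_0$, the powers of $p$ give the result.

Suppose now that $\sigma<\sigma_0$ and that the stencils are monotone. In the rest of the proof, "bounded" means bounded in terms of the basic constants and $\omega$.

*Step 1: a shifted problem.* Put $\mu=\sigma_0$, $A'=A+\mu I$, $P'=P+\mu I$ and $W'=W_{\sigma+\mu}$. Define

$$
\tilde B=W'AP^{-1}W'^{-1},\qquad B'=W'A'P'^{-1}W'^{-1},
$$

$$
K_A=\mu W'A'^{-1}W'^{-1},\qquad K_P=\mu W'P'^{-1}W'^{-1}.
$$

Since $W'\le W\le(1+\mu)^{1/2}W'$, it suffices to prove the theorem for $\tilde B$. This matrix is bounded by (4.2). The shifted problem satisfies (1.2) with $\sigma+\mu$ in place of $\sigma$, so $B'$ satisfies (4.4). Direct multiplication gives

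$$
\tilde B-B'=(\tilde B-I)K_P,\qquad\tilde B^{-1}=(B'^{-1}-K_A)(I-K_A)^{-1}. \tag{4.6}
$$

*Step 2: uniform compactness.* Let $u$ be $A'^{-1}W'^{-1}y$ or $P'^{-1}W'^{-1}y$. Lemmas 4.3 and 4.4 give $\mathcal E_0(u)\lesssim\|y\|$. In particular, $K_A$ and $K_P$ are bounded.

Let $\Pi_\lambda$ be the spectral projector of $P-\sigma I$ for the eigenvalues at most $\lambda$. By Lemma 3.1, the eigenvalue with index $(k_1,\dots,k_m)$ is $\gtrsim\sum_ik_i^{\alpha_i}$. Thus

$$
\operatorname{rank}\Pi_\lambda\lesssim\lambda^m,\qquad\|(I-\Pi_\lambda)u\|\lesssim\lambda^{-1/2}\mathcal E_0(u).
$$

Also $W'\le1$. Consequently, for every $\eta>0$, each of $K_A$ and $K_P$ is the sum of a matrix of norm at most $\eta$ and a matrix whose rank is bounded in terms of $\eta$.

*Step 3: the inverse.* By Lemma 2.2, the spectral radius of $K_A$ is at most $\varrho=\mu/(\mu+c_1)<1$. Apply Lemma 4.6 with $\varepsilon=\varrho/2$ and $\varrho'=(1+\varrho)/2$. It shows that $(I-K_A)^{-1}=\sum_kK_A^k$ is bounded. By (4.6), so is $\tilde B^{-1}$.

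*Step 4: the residual polynomial.* The difference $p(\tilde B)-p(B')$ is a fixed linear combination of terms $\tilde B^a(\tilde B-B')B'^b$. By (4.6), Step 2 and $\|p(B')\|\le1/8$, we can write

$$
p(\tilde B)=E+F,\qquad\|E\|\le1/4,\qquad\operatorname{rank}F\le r,
$$

with $r$ bounded.

Let $\lambda_1,\dots,\lambda_\ell$ be the eigenvalues of $\tilde B$ with $|p(\lambda_j)|>1/3$, counted with multiplicity. At most $r$ singular values of $p(\tilde B)$ exceed $1/4$. If $\ell\ge r$, Weyl's inequality between products of eigenvalues and of singular values gives

$$
3^{-\ell}\le\|p(\tilde B)\|^r\,4^{-(\ell-r)}.
$$

Hence $\ell$ is bounded. Put $p_0(z)=\prod_{j\le\ell}(1-z/\lambda_j)$. Since $|\lambda_j|^{-1}\le\|\tilde B^{-1}\|$, the matrix $p_0(\tilde B)$ is bounded.

This matrix annihilates the invariant subspace $\mathcal V$ belonging to $\lambda_1,\dots,\lambda_\ell$. Let $\Pi$ be the orthogonal projector onto $\mathcal V^\perp$, and let $X$ be the compression of $p(\tilde B)$ to $\mathcal V^\perp$. The invariance of $\mathcal V$ implies that

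$$
p_0(\tilde B)\,p(\tilde B)^k=p_0(\tilde B)\,X^k\,\Pi
$$

and that $X$ has spectral radius at most $1/3$. The decomposition $E+F$ passes to the compression, so Lemma 4.6 gives $\|X^k\|\le C2^{-k}$. The polynomial $p_0p^k$ has degree $\ell+dk$ and equals $1$ at the origin. This proves the theorem. ∎

**Corollary 4.8.** *Under the hypotheses of Theorem 4.7, GMRES applied to $B$ reduces the residual by a factor $\epsilon\le1/2$ in $\mathcal O(\log(1/\epsilon))$ iterations. With a suitable mesh-independent restart length, the total cost is $\mathcal O(N\log N\log(1/\epsilon))$. Without the scaling, GMRES applied to $AP^{-1}$ needs $\mathcal O(\log(N/\epsilon))$ iterations.*

*Proof.* The first two assertions follow from the minimal residual property, with a restart length $k$ such that $Cq^k\le1/2$. For the last, $p_k(AP^{-1})=W^{-1}p_k(B)W$ and $\|W\|\|W^{-1}\|\lesssim N$. ∎

**Remark 4.9.** Only the ratios of the coefficients need to be continuous. If all $d_i^\pm$ contain a common factor bounded between two positive constants, we may divide (1.1) by it, because $s$ needs no regularity. Sufficiently small jumps are also allowed, since Lemma 4.4 uses only an oscillation bound at one scale.

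## 5. Extension to ill-conditioned multi-level Toeplitz matrices

Let $f\in L^1([-\pi,\pi]^m)$ be positive almost everywhere. The multi-level Toeplitz matrix $T_{\mathbf n}(f)$ is determined by

$$
z^*T_{\mathbf n}(f)z=(2\pi)^{-m}\int f\,|\hat z|^2,\qquad\hat z(\boldsymbol\theta)=\sum_{\mathbf j\in\Lambda}z_{\mathbf j}e^{\mathrm i\mathbf j\cdot\boldsymbol\theta}.
$$

In one level, let $I_k=[\theta_{k-1},\theta_{k+1}]$. We denote by $\tau_{\mathbf n}[f]$ the $\tau$ matrix whose eigenvalue with index $(k_1,\dots,k_m)$ is the average of $f$ over $\prod_iI_{k_i}$.

The relevant condition on a function $w$ of one variable is the following: for almost all $\theta\in(-\pi,\pi)$ and all intervals $I\subset(0,\pi)$,

$$
w(\theta)\le Kw(-\theta),\qquad\int_Iw\,d\theta\int_I\frac{\sin^2\theta}{w}\,d\theta\le K\Big(\int_I\sin\theta\,d\theta\Big)^2. \tag{5.1}
$$

Write $w(I)=\int_Iw$. For intervals $J\subset I\subset(0,\pi)$, condition (5.1) and Cauchy–Schwarz give $w(I)/w(J)\le K(\int_I\sin\theta\,d\theta/\int_J\sin\theta\,d\theta)^2$. Thus $w$ is *doubling*:

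$$
w(I)\le K'(|I|/|J|)^b\,w(J), \tag{5.2}
$$

with $b=4$ and $K'$ a constant multiple of $K$. In this section, implied constants depend only on $K,K',b$ and $m$.

For $\phi=\sum_{j\ge1}b_j\sin j\theta$, write $\tilde\phi=\sum_{j\ge1}b_j\cos j\theta$.

**Lemma 5.1** (Hunt–Muckenhoupt–Wheeden). *Let $w\in L^1(0,\pi)$ be positive almost everywhere. If the second inequality in (5.1) holds, then*

$$
\int_0^\pi|\tilde\phi|^2w\le C\int_0^\pi|\phi|^2w
$$

*for every sine polynomial $\phi$. Conversely, this inequality for all real $\phi\in C_c^\infty(0,\pi)$ implies the second inequality in (5.1). Each constant depends only on the other.*

*Proof.* Put $x=\cos\theta$, $v(x)=w(\theta)/\sin\theta$ and $g(x)=\phi(\theta)$. Then

$$
\tilde\phi(\theta)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{g(y)\,dy}{x-y}.
$$

The second inequality in (5.1) becomes the $A_2$ condition $\int_Jv\int_Jv^{-1}\le K|J|^2$ for intervals $J\subset(-1,1)$. Such a weight extends by repeated reflection to an $A_2$ weight on $\mathbb R$. For such weights the Hilbert transform is bounded on $L^2(v)$ [19].

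For the converse, we recall the standard argument. Let $J,J'$ be adjacent intervals of equal length, and let $g\ge0$ be supported in $J$. On $J'$, the transform has modulus at least $(2\pi|J|)^{-1}\int g$. Hence

$$
v(J')\Big(\int g\Big)^2\le C|J|^2\int g^2v,
$$

first for smooth $g$ and then, by approximation, for bounded $g$. Indicator functions show that $v(J)$ and $v(J')$ are comparable. Taking $g=\mathbf 1_J/(v+\varepsilon)$ and letting $\varepsilon\to0$ gives the $A_2$ condition for $|J|\le2/3$. Longer intervals are split into three equal parts. ∎

For a fixed smooth, compactly supported $\chi$, put $\Phi(\theta)=\sum_j\chi(j/(n+1))e^{\mathrm ij\theta}$. Poisson summation gives

$$
|\Phi(\theta)|+n^{-1}|\Phi'(\theta)|\lesssim n(1+n|\theta|)^{-b-2},\qquad|\theta|\le\pi. \tag{5.3}
$$

**Lemma 5.2.** *If $w$ is even and satisfies (5.2), then $z^*\tau_n[w]z\lesssim z^*T_n(w)z$ for all $z\in\mathbb C^n$.*

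*Proof.* We give the short argument, which is in the spirit of [20]. Since $w$ is even, it is doubling on the circle. Define $I_k$ for all $k$ modulo $2(n+1)$, and let $a_k$ and $a_k'$ be the maxima of $|\hat z|$ and $|\hat z'|$ on $I_k$.

Choose $\chi=1$ on $[-1,1]$, so that convolution with $\Phi/(2\pi)$ reproduces $\hat z$. By (5.3),

$$
a_k'\lesssim n\sum_l(1+|k-l|)^{-b-2}a_l,
$$

where $|k-l|$ is the cyclic distance. Cauchy–Schwarz and doubling yield

$$
\sum_kw(I_k)\,a_k'^2\lesssim n^2\sum_kw(I_k)\,a_k^2. \tag{5.4}
$$

Take a subinterval of $I_k$ of relative length $\varepsilon$ containing a maximum point of $|\hat z|$. On it, $|\hat z|\ge a_k-\varepsilon|I_k|a_k'$, and its $w$-mass is at least $c_\varepsilon w(I_k)$. Therefore

$$
w(I_k)^{1/2}a_k\le C_\varepsilon\Big(\int_{I_k}w|\hat z|^2\Big)^{1/2}+\varepsilon|I_k|\,w(I_k)^{1/2}a_k'.
$$

Take $\ell^2$ norms in $k$. For small $\varepsilon$, (5.4) absorbs the last term, and we obtain $\sum_kw(I_k)a_k^2\lesssim\int w|\hat z|^2$. Finally, the $k$th sine coefficient of $z$ is

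$$
\sqrt{\tfrac2{n+1}}\;\frac{\hat z(\theta_k)-\hat z(-\theta_k)}{2\mathrm i},
$$

and the lemma follows. ∎

**Lemma 5.3.** *If $w$ satisfies (5.1), then $z^*T_n(w)z\asymp z^*\tau_n[w]z$ for all $z\in\mathbb C^n$.*

*Proof.* By the first inequality in (5.1), we may assume that $w$ is even. Lemma 5.2 gives the lower bound.

For the upper bound, choose an even $\chi$ supported in $[-1,1]$ with $\chi(t)+\chi(1-t)=1$ on $[0,1]$. Split $z=z^{(1)}+z^{(2)}$, where $z^{(1)}_j=\chi(j/(n+1))z_j$. Reversing the order of the entries preserves both quadratic forms and exchanges the roles of the two parts. It therefore suffices to estimate $z^{(1)}$.

Let $c=S_nz$ and $\phi(\theta)=\sum_jz_j^{(1)}\sin j\theta$. Then

$$
\phi(\theta)=\frac14\sqrt{\frac2{n+1}}\sum_kc_k\big(\Phi(\theta-\theta_k)-\Phi(\theta+\theta_k)\big).
$$

By (5.3) and Cauchy–Schwarz,

$$
|\phi(\theta)|^2\lesssim n\sum_k|c_k|^2(1+n|\theta-\theta_k|)^{-b-2},\qquad0\le\theta\le\pi.
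$$

Doubling now gives

$$
\int_0^\pi|\phi|^2w\lesssim n\sum_k|c_k|^2w(I_k)\lesssim z^*\tau_n[w]z.
$$

Since $\hat z^{(1)}=\tilde\phi+\mathrm i\phi$, Lemma 5.1 completes the proof. ∎

The second main result is the following characterization.

**Theorem 5.4.** *Let $f\in L^1([-\pi,\pi]^m)$ be positive almost everywhere. The following are equivalent.*

**(a)** *There is $K$ such that, for each $i$ and almost every choice of the other variables, $\theta_i\mapsto f(\boldsymbol\theta)$ satisfies (5.1).*

**(b)** *There are $c,C>0$ such that the spectrum of $\tau_{\mathbf n}[f]^{-1}T_{\mathbf n}(f)$ lies in $[c,C]$ for all $\mathbf n$.*

**(c)** *There are $c,C>0$, a sequence of sizes with $\min_in_i\to\infty$, and positive definite $\tau$ matrices $P_{\mathbf n}$, such that only $o(N/\max_in_i)$ eigenvalues of $P_{\mathbf n}^{-1}T_{\mathbf n}(f)$ lie outside $[c,C]$.*

*Proof.* **(a) implies (b).** Apply Lemma 5.3 in the first variable and integrate over the others. This replaces the Fourier transform in direction $1$ by the sine transform, and $f$ by its averages over the intervals $I_{k_1}$. The two inequalities in Lemma 5.3 are linear in $w$. They therefore hold for these averages in the second variable, with the same constants. Repeating the argument $m$ times gives (b).

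**(b) implies (c).** This is immediate.

**(c) implies (a).** We treat direction $1$. Write $n=n_1$, $\mathbf n'=(n_2,\dots,n_m)$ and $N'=N/n_1$, and let $r_{\mathbf n}=o(N')$ be the number of outliers. The idea is to compare a wave packet at the boundary with the same packet moved into the interior by a unitary $\tau$ matrix.

Let $U$ be the one-level $\tau$ matrix with eigenvalues $e^{\mathrm ia\theta_k}$, where $a=\pm\lfloor n/2\rfloor$. Acting in direction $1$, it is unitary and commutes with $P_{\mathbf n}$. On a subspace of codimension at most $2r_{\mathbf n}$, we therefore have

$$
\xi^*T_{\mathbf n}(f)\xi\le C\,\xi^*P_{\mathbf n}\xi=C\,(U\xi)^*P_{\mathbf n}(U\xi)\le\frac Cc\,(U\xi)^*T_{\mathbf n}(f)(U\xi). \tag{5.5}
$$

Fix a real $\phi\in C_c^\infty(0,\pi)$, extended oddly, and define $z\in\mathbb C^n$ by

$$
z_j=\frac2{n+1}\sum_k\phi(\theta_k)\sin j\theta_k.
$$

The sequence $\beta_l=\pi^{-1}\int_0^\pi\phi(\theta)e^{\mathrm il\theta}d\theta$ decreases rapidly as $|l|\to\infty$. The aliasing formula for the trapezoidal rule gives

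$$
(Uz)_j=-\mathrm i\sum_{\nu\in\mathbb Z}\big(\beta_{a+j+2(n+1)\nu}-\beta_{a-j+2(n+1)\nu}\big),
$$

and the same formula with $a=0$ gives $z_j$. Up to errors tending to zero in $\ell^1$, it follows that:

* $z$ is the sequence of sine coefficients of $\phi$;
* $(Uz)_j=\mathrm i\beta_{a-j}$ if $a>0$;
* $(Uz)_j=-\mathrm i\beta_{a+j}$ if $a<0$.

Hence, uniformly on $[-\pi,\pi]$,

$$
|\hat z|^2\to\phi^2+\tilde\phi^2,\qquad|\widehat{Uz}|^2\to4\phi^2\,\mathbf 1_{\{\pm\theta>0\}}.
$$

Apply (5.5) to the vectors $\xi=z\otimes v$. It shows that the $(m-1)$-level Toeplitz matrix generated by

$$
F_n(\boldsymbol\theta')=\int_{-\pi}^\pi f(\theta,\boldsymbol\theta')\Big(\frac Cc|\widehat{Uz}(\theta)|^2-|\hat z(\theta)|^2\Big)d\theta
$$

has at most $2r_{\mathbf n}$ negative eigenvalues. The functions $F_n$ converge in $L^1$ to a limit $F$.

We claim that $F\ge0$ almost everywhere. For $m=1$ this is clear, since $F_n$ is a number and $r_{\mathbf n}$ is eventually zero. For $m\ge2$, we use the Szegő theorem for real $L^1$ symbols [22]: as all sizes tend to infinity, the eigenvalues of $T_{\mathbf n'}(F)$ are distributed as the values of $F$. If $F<0$ on a set of positive measure, a fixed proportion of these eigenvalues is below some $-\delta<0$. The matrix $T_{\mathbf n'}(F_n-F)$ has trace norm $o(N')$. So a fixed proportion of the eigenvalues of $T_{\mathbf n'}(F_n)$ is negative, a contradiction.

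Use the claim for a countable $C^1$-dense set of functions $\phi$. For almost every $\boldsymbol\theta'$, the function $w=f(\cdot,\boldsymbol\theta')$ then satisfies

$$
\int_0^\pi\big(w(\theta)+w(-\theta)\big)(\phi^2+\tilde\phi^2)\,d\theta\le\frac{4C}c\int_0^\pi w(\pm\theta)\,\phi^2\,d\theta
$$

for both signs and all real $\phi\in C_c^\infty(0,\pi)$. Dropping $\tilde\phi^2$ gives the first inequality in (5.1). Lemma 5.1 gives the second. ∎

**Corollary 5.5.** *Suppose that $f$ lies between two positive multiples of $\sum_il_i|\theta_i|^{\alpha_i}$, where $l_i>0$ and the orders $\alpha_i>0$ are arbitrary. Let $\tau_{\mathbf n}(f)$ be the $\tau$ matrix whose eigenvalues are the samples of $f$ on the sine grid.*

1. *The smallest eigenvalue of $\tau_{\mathbf n}(f)^{-1}T_{\mathbf n}(f)$ is bounded away from zero.*
2. *If all $\alpha_i<3$, the largest eigenvalue is bounded.*
3. *If some $\alpha_i\ge3$, no sequence of $\tau$ matrices is spectrally equivalent to $T_{\mathbf n}(f)$. For every choice of positive definite $\tau$ preconditioners and every $[c,C]\subset(0,\infty)$, at least a constant times $N/\max_in_i$ eigenvalues lie outside $[c,C]$ once $\min_in_i$ is large.*

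*Proof.* The samples of $f$ are comparable to its cell averages. On each coordinate line, a summand $|\theta_i|^{\alpha_i}$ is a constant or a power, and hence is doubling. Iterating Lemma 5.2 as in the proof of Theorem 5.4 and summing over $i$ gives assertion 1.

The function $|\theta|^\alpha$ satisfies (5.1) for $0\le\alpha<3$. It suffices to check intervals with an endpoint at $0$ or $\pi$, where both sides are of order $|I|^4$. Theorem 5.4 and summation give assertion 2.

If $\alpha_i\ge3$, then

$$
\int_0^\pi\frac{\sin^2\theta}{a+l_i\theta^{\alpha_i}}\,d\theta\to\infty\qquad\text{as }a\downarrow0.
$$

So (a) fails. Thus (c) fails along every subsequence, which proves assertion 3. ∎

## 6. Examples

We report no numerical experiments. The following examples show the scope of the hypotheses.

**Example 1 (a second-order scheme).** The weighted and shifted Grünwald stencil [23] is

$$
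\gamma_k=-\tfrac\alpha2g_{k+1}-\big(1-\tfrac\alpha2\big)g_k.
$$

It has the required decay and vanishing moments. With $y=(\pi-\theta)/2$ and $0\le\theta\le\pi$,

$$
\frac{\operatorname{Re}\hat\gamma(\theta)}{(2\sin(\theta/2))^\alpha}=\frac\alpha2\cos\big((2-\alpha)y\big)-\Big(1-\frac\alpha2\Big)\cos(\alpha y)\ge(\alpha-1)\cos\frac{(2-\alpha)\pi}2>0.
$$

The stencil is therefore admissible. Theorem 4.7 applies to its Crank–Nicolson systems for all time steps below a threshold independent of the mesh.

**Example 2 (continuity cannot be dropped).** Take the Grünwald scheme with $m=1$, $1<\alpha<3/2$ and $s=\sigma=0$. Let $d^+=\mathbf 1_{\{x\le1/2\}}$, $d^-=\mathbf 1_{\{x>1/2\}}$ and $n=2l-1$.

Let $\psi_j$ be the Taylor coefficients of $z(1-z)^{-\alpha}$. Then $(L^+\psi)_j=0$ for $j\ge1$, while $\psi_j\asymp j^{\alpha-1}$ and $\psi_{j+1}-\psi_j\asymp j^{\alpha-2}$. Put $u_j=\psi_{\min(j,\,2l-j)}$. The vector $Au$ has only one nonzero entry,

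$$
(Au)_l=h^{-\alpha}(\psi_{l+1}-\psi_{l-1})\asymp n^{2\alpha-2}.
$$

On the other hand, (4.1) and (4.2) give $\|WPu\|\gtrsim\|u\|\gtrsim n^{\alpha-1/2}$. Hence

$$
\|B^{-1}\|\gtrsim n^{3/2-\alpha}.
$$

A single jump can thus destroy the uniform bound on $B^{-1}$ in Theorem 4.7.

**Example 3 (interior zeros).** For $\alpha>0$ and $0<\theta_*<\pi$, the function $|\cos\theta-\cos\theta_*|^\alpha$ satisfies (5.1) exactly when $\alpha<1$. The critical order for $\tau$ preconditioning is therefore $1$ at an interior zero, compared with $3$ at the origin.

## 7. Concluding remarks

We have shown that the constant-coefficient $\tau$ preconditioner, combined with a diagonal scaling, is optimal for the shifted Grünwald discretization of (1.1). The result holds in every dimension, for continuous coefficients and for every time step. We have also characterized the multi-level Toeplitz matrices that have an optimal $\tau$ preconditioner.

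The analysis assumes exact arithmetic, and the constants in Theorem 4.7 are not given numerically. Three cases remain open: non-rectangular domains, steady problems discretized by non-monotone schemes, and the number of GMRES iterations for coefficients with large jumps. Example 2 rules out a uniform bound on $B^{-1}$ in the last case, but it gives no lower bound on the number of iterations.
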